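\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\bbV{\mathbb{V}}
\def\He{\mathrm{H}}
\def\T{\mathsf{T}}
\def\GL{\mathrm{GL}(n+1)}
\def\eps{\varepsilon}

\title{The Hessian correspondence of hypersurfaces\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Hessian matrices of a form of degree $d$, evaluated along its zero locus in $\P^n$, sweep out the Hessian variety of the form. Sendra-Arranz proved that this variety determines a generic cubic when $n\geq 2$ and a generic quartic when $n\geq 1$. His proofs use spans of gradients, syzygies of Veronese varieties and computer algebra. We give a short and elementary proof, which also covers every degree $d\geq 5$. For $n\geq 2$, it consists of differentiating Euler's formula twice and counting dimensions. For $n=1$, it consists of comparing two residues. We also include a short proof of his theorem on forms of Waring rank at most $n+1$.
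\end{abstract}

\section{Introduction}

We begin with the Gaussian map, which is the model both for the problem and for our proof. Throughout, $\K$ is an algebraically closed field of characteristic $0$, $V:=\K^{n+1}$ has standard basis $e_0,\ldots,e_n$, and $S^dV$ is the space of forms of degree $d$ in $x_0,\ldots,x_n$. We assume that $n\geq 1$ and $d\geq 3$. The \textsf{Gaussian map} of $F\in S^dV$ sends a smooth point of $\bbV(F)\subset\P^n$ to its tangent hyperplane. An irreducible hypersurface is the envelope of its tangent hyperplanes, so the image of this map determines it. This is the Biduality Theorem (see \cite{GKZ}, Chapter 1).

Replacing first derivatives by higher ones gives the polar maps studied in \cite{L}. The second of these is the \textsf{Hessian map}
\[
\begin{array}{cccc}
h_F:&\bbV(F)&\dashrightarrow&\P(S^2V)\\
&[p]&\longmapsto&[\He_F(p)],
\end{array}
\]
where $\He_F$ is the Hessian matrix of $F$ and symmetric matrices are identified with quadratic forms. The \textsf{Hessian variety} $X_F$ is the closure of the set of points $[\He_F(p)]$ with $F(p)=0$ and $\He_F(p)\neq 0$. In \cite{SA}, Sendra-Arranz introduced the \textsf{Hessian correspondence}
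\[
\begin{array}{cccc}
H_{d,n}:&\P(S^dV)&\dashrightarrow&\mathrm{Hilb}(\P(S^2V))\\
&[F]&\longmapsto&X_F.
\end{array}
\]
The same rule defines a rational map $H_{d,n,k}$ on the closure $\sigma_k\subseteq\P(S^dV)$ of the set of sums of $k$ $d$--th powers of linear forms. These maps should not be confused with the map $F\mapsto\det\He_F$ of \cite{CO}.

The question is whether $X_F$ determines $F$. The three main theorems of \cite{SA} answer it for $H_{d,n,k}$ with $k\leq n+1$, for $H_{3,n}$ with $n\geq 2$, and for $H_{4,n}$ with $n\geq 1$. The case $d\geq 5$ is posed there as an open problem. We prove the following two statements. The first is the first of those theorems, and the second contains the other two.

\begin{theorem*}[Theorem \ref{theo:waring}]
For $2\leq k\leq n+1$, the map $H_{d,n,k}$ has degree $2^{k-1}$ onto its image if $d$ is odd, and degree $1$ if $d$ is even.
\end{theorem*}

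\begin{theorem*}[Theorems \ref{theo:n=1} and \ref{theo:n>1}]
Let $d\geq 3$, $n\geq 1$ and $(d,n)\neq(3,1)$. If $F\in S^dV$ is generic, then every $G\in S^dV$ with $X_G=X_F$ is proportional to $F$. In particular, $H_{d,n}$ is birational onto its image.
\end{theorem*}

The only earlier proofs we know are those of \cite{SA}, where each case has its own method. For cubics, $X_F$ has the same linear span as the first derivatives of $F$, and a computation in coordinates shows that this span determines $F$, a fact that goes back to Carlson and Griffiths \cite{CG}. For quartics with $n\geq 2$, the linearity of the syzygies of Veronese varieties is used to show that only one such variety contains $X_F$. For binary quartics, the ideal of $X_F$ is computed with \textsc{Macaulay2}.

Thus, for $n\geq 2$, the plan in \cite{SA} is to reconstruct first the image of the whole of $\P^n$. We avoid this step by imitating the classical envelope argument. By Euler's formula, a point $p$ of the hypersurface lies on the quadric $\He_F(p)$. Differentiating this relation twice yields further quadrics through $p$ which depend only on $X_F$, and a dimension count shows that in general they have no other common zero. The degree plays no role in the argument. For low Waring rank, on the other hand, we claim no new idea: our proof is a shortened form of the one in \cite{SA}, Section 2.

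Section \ref{sec:waring} treats forms of low Waring rank. Section \ref{sec:generic}, which is independent of it, treats generic forms: binary forms in Subsection \ref{sec:n=1}, and forms in three or more variables in Subsection \ref{sec:n>1}. We close with a summary and two open questions.

\section{Hessian correspondence for low Waring rank}\label{sec:waring}

We first look at an example. For $g\in\GL$, the chain rule gives $\He_{F\circ g}(x)=g^\T\He_F(gx)g$, and hence
\begin{equation}\label{eq:equiv}
X_{F\circ g}=g^\T X_F\,g.
\end{equation}
Take $F=x_0^d+\cdots+x_{k-1}^d$ and $g=\mathrm{diag}(\pm1,\ldots,\pm1)$. The matrices in $X_F$ are diagonal, so $g^\T X_F\,g=X_F$. Therefore, the forms
\begin{equation}\label{eq:signs}
x_0^d+(\pm x_1)^d+\cdots+(\pm x_{k-1})^d
\end{equation}
share their Hessian variety. There are $2^{k-1}$ of them for $d$ odd, and one for $d$ even. We now show that they form a whole fiber. Let $\mathcal{U}_k\subseteq\P(S^dV)$ be the $\GL$--orbit of $[F]$. It is dense, hence open, in $\sigma_k$.

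\begin{theorem}\label{theo:waring}
For $2\leq k\leq n+1$, the map $H_{d,n,k}$ restricts to a finite \'etale morphism from $\mathcal{U}_k$ onto its image. This morphism has degree $2^{k-1}$ if $d$ is odd, and it is an isomorphism if $d$ is even.
\end{theorem}
\begin{proof}
By \eqref{eq:equiv}, the restriction is the projection of homogeneous spaces
\[
\GL/\mathrm{Stab}([F])\longrightarrow\GL/\mathrm{Stab}(X_F).
\]
In characteristic $0$, such a projection is finite and \'etale as soon as one fiber is finite. So it suffices to show that every $[G]\in\mathcal{U}_k$ with $X_G=X_F$ appears in \eqref{eq:signs}.

Apart from the first $k$ diagonal entries, the entries of $\He_G$ vanish on $\bbV(G)$. They have degree $d-2$ and $G$ is squarefree, so they are zero. Hence $G=\sum_{i<k}\lambda_ix_i^d$. No $\lambda_i$ is zero, because the first derivatives of $G$ span a space of dimension $k$. We scale $G$ so that $\lambda_0=1$.

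Fix $0<i<k$ and choose $a$ with $a^d=-\lambda_i$. The point $ae_0+e_i$ lies on $\bbV(G)$, and $h_G$ sends it to
\[
[a^{d-2}x_0^2+\lambda_ix_i^2]=[x_0^2-a^2x_i^2].
\]
Now $X_F$ is the image of the Fermat hypersurface of $\P^{k-1}$ under a morphism, so no closure is needed to define it. Thus $[x_0^2-a^2x_i^2]$ is the image under $h_F$ of a point of that hypersurface, necessarily of the form $be_0+e_i$ with $b^d=-1$. The image of this point is $[x_0^2-b^2x_i^2]$. We conclude that $a=\pm b$ and $\lambda_i=-a^d=(\pm1)^d$.
\end{proof}

The case $k=1$ is degenerate, since the Hessian matrix of $l^d$ vanishes on $\bbV(l)$. If $h_{l^d}$ is extended to $\bbV(l)$ as a constant map, the correspondence is the isomorphism $[l^d]\mapsto[l^2]$, in agreement with the theorem.

For $d=3$ and $n=1$, the orbit $\mathcal{U}_2$ consists of all cubics with distinct roots. This explains the exception in our second main statement.

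\begin{corollary}
The map $H_{3,1}$ has degree $2$ onto its image.
\end{corollary}

\section{Hessian correspondence of degree $d\geq 3$}\label{sec:generic}

In this section we show that, for $(d,n)\neq(3,1)$, a generic form is determined up to a scalar by its Hessian variety. Since a generically injective rational map in characteristic $0$ is birational onto its image, the birationality of $H_{d,n}$ follows. We use Euler's formula in the forms
\begin{equation}\label{eq:euler}
\He_F(x)\,x=(d-1)\nabla F(x),\qquad x^\T\He_F(x)\,x=d(d-1)F(x).
\end{equation}

\subsection{Case $n=1$}\label{sec:n=1}

We identify a point of $\P(S^2V)$ with its pair of zeros in $\P^1=\K\cup\{\infty\}$. Assume that $f(t):=F(t,1)$ has $d$ distinct roots $p_1,\ldots,p_d$. By \eqref{eq:euler}, the value of the quadratic form $\He_F(p_i,1)$ at the vector $(p_i+s,1)$ is
\[
2(d-1)f'(p_i)\,s+f''(p_i)\,s^2.
\]
So its zeros are $p_i$ and a second point $p_i^*\neq p_i$, which, when finite, is given by
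\begin{equation}\label{eq:star}
\frac{d-1}{p_i-p_i^*}=\frac{f''(p_i)}{2f'(p_i)}=\sum_{j\neq i}\frac{1}{p_i-p_j}.
\end{equation}
Thus $X_F$ is the set of unordered pairs $\{p_i,p_i^*\}$. Classically, $p_i^*$ is the center of gravity of the other roots with respect to $p_i$ (see \cite{PS}, Part V, Chapter 2).

\begin{theorem}\label{theo:n=1}
Let $n=1$ and $d\geq 4$. If $F\in S^dV$ is generic, then every $G\in S^dV$ with $X_G=X_F$ is proportional to $F$. Hence $H_{d,1}$ is birational onto its image.
\end{theorem}
\begin{proof}
We regard the $p_i^*$ as rational functions of $p_1,\ldots,p_d$, and we let two roots collide. As \eqref{eq:star} is invariant under translations, we may put $p_1=0$ and $p_2=\eps$. Expanding in $\eps$ over the field $\K(p_3,\ldots,p_d)$, we get
\[
p_1^*=(d-1)\eps+O(\eps^2),\qquad p_2^*=(2-d)\eps+O(\eps^2).
\]
For $i\geq 3$, the value at $\eps=0$ of the sum in \eqref{eq:star} depends on a variable other than $p_i$, because $d\geq 4$. It is therefore neither $0$ nor $(d-1)/p_i$, so $p_i^*$ is finite and nonzero at $\eps=0$.

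Since $p_1^*\neq p_2$, by symmetry the $d$ pairs $\{p_i,p_i^*\}$ are distinct for generic $F$. If $X_G=X_F$, then $G$ has $d$ distinct roots, which we can number $q_1,\ldots,q_d$ so that $\{q_i,q_i^*\}=\{p_i,p_i^*\}$. Assume that $G$ is not proportional to $F$. After renumbering, $q_1=p_1^*$ and $q_1^*=p_1$. Then \eqref{eq:star}, applied to $G$, reads
\[
\frac{d-1}{p_1^*-p_1}=\sum_{j\geq 2}\frac{1}{p_1^*-q_j},\qquad\text{where } q_j\in\{p_j,p_j^*\}.
\]
None of these finitely many equations in $p_1,\ldots,p_d$ is an identity. Indeed, the residue at $\eps=0$ is $1$ on the left, while on the right it is $1/(d-2)$ if $q_2=p_2$ and $1/(2d-3)$ if $q_2=p_2^*$. So the roots of a generic $F$, in any order, satisfy none of the equations. This is a contradiction.
\end{proof}

\subsection{Case $n\geq 2$}\label{sec:n>1}

We can now move along the hypersurface. By an \textsf{arc} we mean a point with coordinates in $\K[[t]]$, and a prime denotes $d/dt$. The proof rests on the following computation.

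\begin{lemma}\label{lemma:arc}
Let $G\in S^dV$, and let $q=q(t)$ be an arc in $V$ such that $G(q)=0$ and $A:=\He_G(q)$ is invertible. Then
\begin{equation}\label{eq:arc}
q^\T A'q=0\qquad\text{and}\qquad q^\T A''q+\tfrac{2}{d-2}\,(A'q)^\T A^{-1}(A'q)=0.
\end{equation}
\end{lemma}
\begin{proof}
Euler's formula for the second derivatives of $G$ gives
\[
(A'q)_i=\sum_{j,k}\frac{\partial^3G}{\partial x_i\partial x_j\partial x_k}(q)\,q_j\,q_k'=(d-2)(Aq')_i,
\]
that is, $q'=\frac{1}{d-2}A^{-1}A'q$. By \eqref{eq:euler} we have $q^\T Aq=0$. Differentiating, we get $0=q^\T A'q+2q^\T Aq'=\frac{d}{d-2}\,q^\T A'q$, which is the first equation. Its derivative $q^\T A''q+2(A'q)^\T q'=0$ is the second one.
\end{proof}

The point is that \eqref{eq:arc} involves neither $G$ nor $q'$. If the same arc $A$ also comes from a form $F$, we can rewrite these equations in terms of $F$ alone. For a constant vector $v\in V$, we write $F_v:=\sum v_i\,\partial F/\partial x_i$, and we iterate this notation. Let $B_F\subseteq\P^n\times\P^n$ be the set of pairs $([p],[q])$ such that $\He_F(p)$ is invertible and, for some $\mu\in\K$,
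\begin{equation}\label{eq:first}
F(p)=0,\qquad \nabla F_{qq}(p)=\mu\nabla F(p),
\end{equation}
and, for every $v\in V$ with $F_v(p)=0$,
\begin{equation}\label{eq:second}
F_{qqvv}(p)-\mu F_{vv}(p)+\tfrac{2}{d-2}\,\nabla F_{qv}(p)^\T\,\He_F(p)^{-1}\,\nabla F_{qv}(p)=0.
\end{equation}
These conditions do not depend on the choice of linear coordinates, and rescaling $p$ or $q$ only rescales $\mu$.

In the next proof we use generic smoothness: in characteristic $0$, a dominant morphism of irreducible varieties is smooth on a dense open subset of its source (see \cite{Hart}, Lemma III.10.5). At a point of this subset, every arc through the image point lifts.

\begin{lemma}\label{lemma:pair}
Let $F\in S^dV$ be an irreducible form that does not divide $\det\He_F$, and let $G\in S^dV$ satisfy $X_G=X_F$. Then, for generic $[p]\in\bbV(F)$, there is $[q]\in\bbV(G)$ with $([p],[q])\in B_F$.
\end{lemma}
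\begin{proof}
The image of $h_G$ contains a dense open subset of $X_F$. Hence, for generic $[p]\in\bbV(F)$, there is $[q]\in\bbV(G)$ with $[\He_G(q)]=[\He_F(p)]$. Rescaling $q$ makes the two matrices equal. So some irreducible component of
\[
Z:=\{(p,q)\in V\times V:\ F(p)=G(q)=0,\ \He_F(p)=\He_G(q)\}
\]
dominates the cone $Y:=\{F=0\}\subset V$. Fix a generic point $(p,q)$ of this component. Then $p$ is a smooth point of $Y$ and $\He_F(p)$ is invertible. Every $v$ with $F_v(p)=0$ is the initial velocity of an arc $p(t)$ in $Y$ through $p$. By generic smoothness, this arc lifts to an arc $(p(t),q(t))$ in $Z$ through $(p,q)$. We apply Lemma \ref{lemma:arc} to $A(t)=\He_G(q(t))=\He_F(p(t))$ and we set $t=0$.

For the constant vector $q=q(0)$ we have
\[
q^\T A(t)\,q=F_{qq}(p(t)),\qquad A'(0)\,q=\nabla F_{qv}(p).
\]
Thus the first equation in \eqref{eq:arc} says that $F_{qqv}(p)=0$ whenever $F_v(p)=0$. This gives \eqref{eq:first} for some $\mu$. The polynomial $\Phi:=F_{qq}-\mu F$ agrees with $F_{qq}$ on $Y$, and $\nabla\Phi(p)=0$. Hence $q^\T A''(0)\,q=\Phi_{vv}(p)$, and the second equation in \eqref{eq:arc} becomes \eqref{eq:second}.
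\end{proof}

It remains to see that, for generic $F$, few pairs in $B_F$ lie off the diagonal.

\begin{lemma}\label{lemma:count}
For $n\geq 2$ and generic $F\in S^dV$, the set of pairs $([p],[q])\in B_F$ with $[p]\neq[q]$ has dimension at most $n-2$.
\end{lemma}
\begin{proof}
Let $N:=\dim S^dV$. We claim that, for fixed $[p]\neq[q]$, the set of forms $F$ with $([p],[q])\in B_F$ has dimension at most $N-n-2$. Granting this, the constructible set of all such triples $(F,[p],[q])$ has dimension at most $2n+(N-n-2)=N+n-2$. Its generic fiber over $S^dV$ then has dimension at most $n-2$, as required.

To prove the claim, we choose coordinates with $p=e_0$ and $q=e_1$. The $n+2$ equations \eqref{eq:first} say that the coefficient of $x_0^d$ in $F$ is zero and that, for $i=0,\ldots,n$, the coefficient of $x_0^{d-3}x_1^2x_i$ is a fixed multiple of $\mu$ times the coefficient of $x_0^{d-1}x_i$. The remaining coefficients and $\mu$ are free. Therefore, the solutions $(F,\mu)$ form an irreducible variety of dimension $N-n-1$.

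On the open subset of this variety where $\He_F(p)$ is invertible, condition \eqref{eq:second} for the vector $v=F_{e_1}(p)\,e_2-F_{e_2}(p)\,e_1$ is the vanishing of a regular function. It suffices to find one point of the subset where this function is nonzero. We take $\mu=0$ and
\[
F=x_0^{d-1}x_1+x_0^{d-2}(x_2^2+\cdots+x_n^2)+x_0^{d-3}x_1x_2^2.
\]
Then $F(p)=0$ and $F_{qq}=0$, so \eqref{eq:first} holds. Moreover, $v=e_2$ and
\[
\He_F(p)=\begin{pmatrix}0&d-1\\ d-1&0\end{pmatrix}\oplus 2\,\mathrm{Id}_{n-1},\qquad \nabla F_{qv}(p)=2e_2.
\]
So $\He_F(p)$ is invertible, and the left side of \eqref{eq:second} equals $4/(d-2)\neq 0$.
\end{proof}

Combining the last two lemmas, we obtain the main result.

\begin{theorem}\label{theo:n>1}
Let $n\geq 2$ and $d\geq 3$. If $F\in S^dV$ is generic, then every $G\in S^dV$ with $X_G=X_F$ is proportional to $F$. Hence $H_{d,n}$ is birational onto its image.
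\end{theorem}
\begin{proof}
A generic $F$ is irreducible. It does not divide $\det\He_F$, since this is an open condition that holds for $x_0^d+\cdots+x_n^d$. By Lemma \ref{lemma:pair}, for generic $[p]\in\bbV(F)$ there is $[q]\in\bbV(G)$ with $([p],[q])\in B_F$. Since $\dim\bbV(F)=n-1$, Lemma \ref{lemma:count} forces $[q]=[p]$. Thus $G$ vanishes on $\bbV(F)$, and so $F$ divides $G$.
\end{proof}

The proof also shows how to read the hypersurface from its Hessian variety.

\begin{remark}\label{rem:recovery}\textsf{(Recovery of $\bbV(F)$)}
Let $n\geq 2$, let $F$ and $[p]\in\bbV(F)$ be generic, and put $A_0=\He_F(p)$. For each arc $A(t)$ through $A_0$ in the cone over $X_F$, view the equations \eqref{eq:arc} at $t=0$ as two quadrics in an unknown vector $q$. These quadrics depend only on $X_F$ and $A_0$. By generic smoothness, the arcs in question are exactly the arcs $\He_F(p(t))$ with $F(p(t))=0$ and $p(0)=p$. So $[p]$ is a common zero of the quadrics, by Lemma \ref{lemma:arc}. Any common zero $[q]$ satisfies $([p],[q])\in B_F$, by the last paragraph of the proof of Lemma \ref{lemma:pair}. By Lemma \ref{lemma:count}, $[p]$ is the only common zero.
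\end{remark}

\section{Conclusions}

The degree of $H_{d,n}$ onto its image is now known for all $d\geq 3$ and $n\geq 1$: it is $2$ for binary cubics and $1$ in every other case. For $n\geq 2$, the reason is a second order analogue of biduality, in which a generic point of the hypersurface is cut out by quadrics obtained from the second order neighborhood of its image in the Hessian variety. We have also recovered the degree of $H_{d,n,k}$ for $k\leq n+1$. Two questions are not settled here. The first, raised in \cite{SA}, is to find the degree of $H_{d,n,k}$ when $k>n+1$ and $\sigma_k\neq\P(S^dV)$. The second is to describe all the smooth hypersurfaces that are not determined by their Hessian variety.

\begin{thebibliography}{9}

\bibitem{CG}
J.~Carlson and P.~Griffiths.
\newblock Infinitesimal variations of Hodge structure and the global Torelli problem.
\newblock In {\em Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers}, pages 51--76. Sijthoff and Noordhoff, 1980.

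\bibitem{CO}
C.~Ciliberto and G.~Ottaviani.
\newblock The Hessian map.
\newblock arXiv:2006.07213, 2020.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky.
\newblock {\em Discriminants, Resultants, and Multidimensional Determinants}.
\newblock Birkh\"auser, 1994.

\bibitem{Hart}
R.~Hartshorne.
\newblock {\em Algebraic Geometry}.
\newblock Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem{L}
L.~E. Lopez.
\newblock Images of the polar maps for hypersurfaces.
\newblock arXiv:0811.0754, 2008.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}.
\newblock {\em Problems and Theorems in Analysis II}.
\newblock Springer, 1976.

\bibitem{SA}
J.~Sendra-Arranz.
\newblock The Hessian correspondence of hypersurfaces of degree $3$ and $4$.
\newblock arXiv:2307.10415, 2023.

\end{thebibliography}

\end{document}
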